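\documentclass[10pt,letterpaper,oneside]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\gc}{\gamma_{\mathrm{cor}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Pseudoconformal blow-up without modulation]{Pseudoconformal blow-up for the self-dual Chern-Simons-Schr\"odinger equation without modulation analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern-Simons-Schr\"odinger equation, pseudoconformal blow-up, self-duality, rotational instability}
\subjclass[2020]{35B44, 35Q55}

\begin{abstract}
We study the self-dual Chern-Simons-Schr\"odinger equation with equivariance index $m\geq1$. Kim and Kwon proved that a pseudoconformal blow-up solution with a prescribed small asymptotic profile exists, is conditionally unique, and is rotationally unstable. We give a short proof of the three results. All of them follow from one comparison lemma, which rests on two $L^{2}$ identities and a Hardy inequality. The key is that a Galilean version of the Bogomol'nyi operator annihilates the blow-up profile and sends every solution to a solution of a linear Schr\"odinger equation with real potential. No modulation parameter, spectral information, or Lyapunov functional is needed. Uniqueness is obtained without assuming a rate of convergence. We also point out a phase factor that must be kept in the $H^{1}$ limit in the original existence statement.
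\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chern-Simons-Schr\"odinger equation of Jackiw and Pi \cite{JP} couples the planar cubic Schr\"odinger equation to a gauge field. At the self-dual coupling it has explicit static solutions, and the pseudoconformal symmetry turns them into blow-up solutions. Kim and Kwon \cite{KK} showed that this blow-up persists in the presence of a prescribed radiation, that the resulting solution is unique in a suitable class, and that it is unstable. The purpose of this paper is to prove these results (Theorems \ref{thm:exist}, \ref{thm:uniq}, and \ref{thm:instab}) by an elementary argument.

\subsection{The equivariant equation and its static solution}

We use the Coulomb gauge and identify an $n$-equivariant function $f(r)e^{in\theta}$ on $\R^{2}$ with its profile $f$. The space of such functions in $H^{s}(\R^{2})$ is $H_{n}^{s}$. For a profile $f$ of index $n$, set
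\begin{gather*}
a_{f}\coloneqq n-\frac{1}{2}\int_{0}^{r}|f|^{2}r'dr',\qquad A_{0}[f]\coloneqq-\int_{r}^{\infty}a_{f}|f|^{2}\frac{dr'}{r'},\\
W_{f}\coloneqq\frac{a_{f}^{2}}{r^{2}}+A_{0}[f]-|f|^{2}.
\end{gather*}
With $\Delta\coloneqq\partial_{rr}+\frac{1}{r}\partial_{r}$, the self-dual equation is
\begin{equation}
(i\partial_{t}+\Delta-W_{u})u=0.\tag{CSS}\label{eq:CSS}
\end{equation}
An \emph{$H_{n}^{1}$-solution} is a solution that is continuous in time with values in $H_{n}^{1}$.

Fix an index $m\geq1$. The static solution and the explicit blow-up solution are
\[
Q(r)\coloneqq\sqrt{8}(m+1)\frac{r^{m}}{1+r^{2m+2}},\qquad S(t,r)\coloneqq\frac{1}{|t|}Q\Big(\frac{r}{|t|}\Big)e^{-i\frac{r^{2}}{4|t|}}\quad(t<0).
\]
They satisfy $\partial_{r}Q=\frac{a_{Q}}{r}Q$ and $a_{S}(\infty)=a_{Q}(\infty)=-m-2$.

\subsection{Pseudoconformal blow-up solutions and main results}

Outside a concentrated soliton the effective index is therefore $-m-2$. Fix a real number $k>m+3$. As in \cite{KK}, the asymptotic profile $z^{\ast}=z^{\ast}(r)$ is assumed to satisfy
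\begin{equation}
\|z^{\ast}\|_{H_{-m-2}^{k}}<\alpha,\tag{H}\label{eq:H}
\end{equation}
where $\alpha>0$ is small depending on $m$ and $k$. Let $z$ be the global solution of \eqref{eq:CSS} \emph{with index $-m-2$} and $z(0)=z^{\ast}$. Define
\[
\omega(t)\coloneqq A_{0}[z(t)](0),\qquad\gc(t)\coloneqq-\int_{0}^{t}\omega(t')dt'.
\]
All other solutions below have index $m$.

\begin{thm}[Existence]\label{thm:exist}
Let $m\geq1$ and assume \eqref{eq:H} with $\alpha$ sufficiently small. There is an $H_{m}^{1}$-solution $u$ of \eqref{eq:CSS} on $(-\infty,0)$, scattering backward in time, such that for all $t<0$
\begin{equation}
\|u-e^{i\gc}S-z\|_{\dot{H}_{m}^{1}}\lesssim\alpha|t|^{m},\qquad\|u-e^{i\gc}S-z\|_{L^{2}}\lesssim\alpha|t|^{m+1}.\label{eq:main}
\end{equation}
In particular, $u-e^{i\gc}S\to z^{\ast}$ in $H_{m}^{1}$ as $t\to0^{-}$. Moreover, $u-S$ stays bounded in $H_{m}^{1}$ and tends to $z^{\ast}$ in $H_{m}^{s}$ for $0\leq s<1$.
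\end{thm}

\begin{thm}[Uniqueness]\label{thm:uniq}
Under the same assumptions, let $v$ be an $H_{m}^{1}$-solution of \eqref{eq:CSS} on some interval $(t_{0},0)$ with
\[
\limsup_{t\to0^{-}}\|v-S\|_{H_{m}^{1}}<\infty\quad\text{and}\quad\lim_{t\to0^{-}}\|v-S-z^{\ast}\|_{L^{2}}=0.
\]
Then $v=u$.
\end{thm}

\begin{thm}[Instability]\label{thm:instab}
Under the same assumptions, there are $\eta^{\ast}>0$ and $H_{m}^{1}$-solutions $u^{(\eta)}$ of \eqref{eq:CSS}, $0\leq\eta\leq\eta^{\ast}$, such that:
\begin{itemize}
\item $u^{(0)}=u$.
\item If $\eta>0$, then $u^{(\eta)}$ is global and scatters in both time directions.
\item $\eta\mapsto u^{(\eta)}$ is continuous into $C_{\mathrm{loc}}((-\infty,0);H_{m}^{s})$ for $0\leq s<1$.
\item Let $\lambda=(t^{2}+\eta^{2})^{1/2}$ and let $Q^{(\eta)}$ be the profile of Proposition \ref{prop:Q}. For $|t|\leq1$, with $t<0$ if $\eta=0$,
\[
u^{(\eta)}(t,r)e^{im\theta}=\frac{e^{im(\theta+\gamma^{(\eta)}(t))}}{\lambda}Q^{(\eta)}\Big(\frac{r}{\lambda}\Big)e^{i\frac{tr^{2}}{4\lambda^{2}}}+O_{H_{m}^{1}}(\alpha).
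\]
For $0<\tau\leq1$, the angle satisfies $|\gamma^{(0)}(-\tau)|\lesssim\alpha\tau$ and
\[
\limsup_{\eta\to0^{+}}\Big|\gamma^{(\eta)}(\tau)-\gamma^{(\eta)}(-\tau)-\frac{m+1}{m}\pi\Big|\lesssim\alpha\tau.
\]
\end{itemize}
\end{thm}

These correspond to Theorems 1.1--1.3 of \cite{KK}. Their models are results for the mass-critical NLS: the construction of Bourgain and Wang \cite{BW} and the instability theorem of Merle, Rapha\"el, and Szeftel \cite{MRS}. Later work on \eqref{eq:CSS} includes blow-up manifolds \cite{KK2}, the threshold classification \cite{LL}, soliton resolution \cite{KKO2}, rigidity of smooth blow-up \cite{Kim}, and constructions for $m=0$ \cite{KKO1,KKO3}. The constructions in these papers use modulation analysis. The only earlier proof of the above theorems known to us is that of \cite{KK}.

\medskip
\emph{Comments on Theorems \ref{thm:exist}--\ref{thm:instab}.}
\medskip

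1. \emph{The phase in the $H^{1}$ limit}. Besides \eqref{eq:main}, \cite[Theorem 1.1]{KK} displays the limit $u-S\to z^{\ast}$ in $H_{m}^{1}$, without the factor $e^{i\gc}$. The factor cannot be dropped at this regularity. Since $\gc(t)/|t|\to\omega(0)$ and $|t|\|S\|_{\dot{H}_{m}^{1}}\to\|Q\|_{\dot{H}_{m}^{1}}$, the estimate \eqref{eq:main} itself gives
\[
\lim_{t\to0^{-}}\|u-S-z^{\ast}\|_{\dot{H}_{m}^{1}}=\omega(0)\|Q\|_{\dot{H}_{m}^{1}},\qquad\omega(0)\geq(m+2)\int_{0}^{\infty}|z^{\ast}|^{2}\frac{dr}{r}.
\]
By Theorem \ref{thm:uniq}, no other solution has the uncorrected limit when $z^{\ast}\neq0$. Theorem \ref{thm:exist} states the corrected limit. The estimates \eqref{eq:main} are exactly those of \cite{KK}.

2. \emph{The other two statements}. In \cite{KK}, uniqueness is proved among solutions with $\|v-e^{i\gc}S-z\|_{H_{m}^{1}}\leq c|t|$ for a small $c$. These satisfy the hypothesis of Theorem \ref{thm:uniq}, whatever $c$ is. The profile in Theorem \ref{thm:instab} is the one denoted $Q_{b}^{(\eta)}$ in \cite{KK}, with $b=-t$. The statement there writes $b=|t|$, but for $t>0$ the proof there also gives $b\approx-t$.

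3. \emph{What is simplified}. The proof in \cite{KK} analyzes the linearized operator and its coercivity, and introduces three modulation parameters. It controls the remainder with time maximal functions, a Strichartz estimate, and an energy with mass and averaged localized virial corrections. The scheme is then repeated for uniqueness. None of these steps occurs here. The only results on \eqref{eq:CSS} that we quote concern the local Cauchy problem \cite{LS,Lim}.

4. \emph{What is borrowed}. The ansatz is due to Kim and Kwon: the index $-m-2$, the phase $\gc$, the first-order equation for $Q^{(\eta)}$, and the exact solutions built from it. So is the self-dual form \eqref{eq:selfdual}. The equation for $D_{u}u$ in Lemma \ref{lem:conj} is the covariant conjugation identity of Kim, Kwon, and Oh \cite{KKO1}. The operator $\cD$ below is a variant of the Galilean vector field $x+2it\nabla$ \cite{GV}, whose covariant form was used for small solutions by Oh and Pusateri \cite{OP}. Recognizing a pseudoconformal solution by its vanishing conformal energy goes back to Merle \cite{Merle93}, and the final compactness step to \cite{Merle90}. What we add is the comparison argument of Section \ref{sec:proof}. Every identity that we use is proved below.

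\subsection{Strategy of the proof}

For $\eta\geq0$, let $\zeta=\eta+it$ and
\[
p_{u}=\Big(\partial_{r}-\frac{a_{u}}{r}+\frac{r}{2\zeta}\Big)u.
\]
The concentrating bubble $B$ satisfies $p_{B}=0$. We estimate $\eps=u-B-z$ in a norm $N(\eps)$ that scales like $L^{2}$. The interaction errors between $B$ and $z$ are omitted in this outline.

1. \emph{A linear equation}. The function $\zeta p_{u}$ solves a Schr\"odinger equation with real potential, and so does $\zeta p_{z}$. In the equation for their difference, the source is a difference of potentials times the \emph{small} function $\zeta p_{z}$. Hence
\[
\Big|\frac{d}{dt}\big(\lambda\|p_{u}-p_{z}\|_{L^{2}}\big)\Big|\lesssim\alpha N(\eps).
\]

2. \emph{The $L^{2}$ distance}. We rewrite \eqref{eq:CSS} in terms of $p_{u}$. The terms that do not contain $p_{u}$ are symmetric and drop out of the $L^{2}$ identity. This gives
\[
\lambda\Big|\frac{d}{dt}\|\eps\|_{L^{2}}\Big|\lesssim\|p_{u}-p_{z}\|_{L^{2}}+\alpha N(\eps).
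\]
In particular, the scale and the phase need no separate treatment.

3. \emph{Closing}. Hardy's inequality gives $N(\eps)\lesssim\|\eps\|_{L^{2}}+\lambda\|p_{u}-p_{z}\|_{L^{2}}$. The three inequalities close because $\alpha$ is small. Applied to two exact solutions, they give uniqueness.

\subsection*{Organization of the paper}

Section \ref{sec:prelim} contains notation and the local theory. Section \ref{sec:identities} proves the algebraic identities, and Section \ref{sec:profile} constructs $Q^{(\eta)}$. In Section \ref{sec:setup} we state the comparison lemma and reduce Theorems \ref{thm:exist} and \ref{thm:instab} to it and to Theorem \ref{thm:uniq}. The lemma is proved in Section \ref{sec:proof}, and Theorem \ref{thm:uniq} in Section \ref{sec:uniq}.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Basic notations}

Implicit constants depend only on $m$ and $k$, unless indicated by a subscript. Lebesgue norms $\|\cdot\|_{p}$ refer to the measure $r\,dr$. We write $\|\cdot\|=\|\cdot\|_{2}$ and $\langle f,h\rangle=\int_{0}^{\infty}f\overline{h}\,r\,dr$.

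For $n\neq0$, the spaces $H_{n}^{1}$ consist of the same profiles. We call this space $H^{1}$ and use $\|f\|_{\dot{H}^{1}}=\|\partial_{r}f\|+\|f/r\|$. Let $\Sigma\coloneqq\{f\in H^{1}:rf\in L^{2}\}$, which embeds compactly in $L^{2}$. The space $C_{c}^{\infty}(0,\infty)$ is dense in $H^{1}$ and in $\Sigma$. Integrating $\partial_{r}|f|^{2}$ from infinity gives
\begin{equation}
\|f\|_{\infty}^{2}\leq2\|\partial_{r}f\|\|f/r\|,\qquad\|r^{1/2}f\|_{\infty}^{2}\leq2\|\partial_{r}f\|\|f\|.\label{eq:sobolev}
\end{equation}
Hence $(a_{f}-n)/r^{2}$ and $W_{f}-n^{2}/r^{2}$ are bounded if $f\in H^{1}$ has index $n$.

\begin{lem}[$L^{2}$ identities]\label{lem:L2}
Let $n\geq1$, let $I$ be a compact interval, and let $P(t,r)$ be real with $P-n^{2}/r^{2}$ bounded. Suppose that $f\in L^{\infty}(I;L^{2})\cap C(I;L_{\mathrm{loc}}^{2})$ and that
\[
(i\partial_{t}+\Delta-P)f=F\in L^{1}(I;L^{2})
\]
in distributions on $r>0$. Then $\|f\|^{2}$ is absolutely continuous, and
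\[
\frac{d}{dt}\|f\|^{2}=2\Im\langle F,f\rangle,\qquad\Big|\frac{d}{dt}\|f\|\Big|\leq\|F\|.
\]
If also $f\in C(I;H^{1})$ and $\varphi(r)$ is real, bounded, and Lipschitz, then
\begin{equation}
\frac{d}{dt}\langle\varphi f,f\rangle=2\Im\langle\partial_{r}f,\varphi'f\rangle+2\Im\langle F,\varphi f\rangle.\label{eq:localmass}
\end{equation}
\end{lem}

\begin{proof}
For $n\geq1$, the operator $-\Delta+n^{2}/r^{2}$ is essentially self-adjoint on $C_{c}^{\infty}(0,\infty)$ \cite[Theorem X.10]{RS}. Thus the equation can be tested against the whole domain of its closure. This gives Duhamel's formula with source $F+(P-n^{2}/r^{2})f\in L^{1}L^{2}$, and the first assertion follows because $P$ is real. For \eqref{eq:localmass}, pair the equation with $\varphi f\in H^{1}$.
\end{proof}

\subsection{Local theory}

\begin{prop}[Cauchy theory]\label{prop:cauchy}
Consider \eqref{eq:CSS} with index $n\in\{m,-m-2\}$.
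\begin{enumerate}
\item \textup{(Liu--Smith \cite[Section 2]{LS})} Each $L^{2}$ datum has a unique maximal solution in $C_{t}L^{2}\cap L_{t,\mathrm{loc}}^{4}L^{4}$, and its $L^{2}$ norm is conserved. If the $L_{t,x}^{4}$ norm is finite in one time direction, the solution is global and scatters in that direction. Small data give $\|u\|_{L_{t,x}^{4}}\lesssim\|u(t_{0})\|$. Given $A,\delta'>0$, there is $\delta>0$ with the following property. If $\|u\|_{L^{4}(I;L^{4})}\leq A$, $t_{0}\in I$, and $\|v(t_{0})-u(t_{0})\|\leq\delta$, then $v$ exists on $I$ and is $\delta'$-close to $u$ in $L^{\infty}(I;L^{2})\cap L^{4}(I;L^{4})$.
\item \textup{(Lim \cite[Theorem 1.1]{Lim})} Let $s\geq1$. If $u(t_{0})\in H_{n}^{s}$ and $\|u(t_{0})\|_{H^{1}}\leq A$, then $u$ exists and is continuous in $H_{n}^{s}$ for $|t-t_{0}|\leq c(s,A)$. There, $\|u(t)\|_{H_{n}^{s}}\lesssim_{s,A}\|u(t_{0})\|_{H_{n}^{s}}$.
\item Let $u,v$ be solutions on $I\ni t_{0}$ whose $L^{4}(I;L^{4})$ norms and $H^{1}$ norms at $t_{0}$ are at most $A$. Then they are $H^{1}$-solutions on $I$, and $\sup_{I}\|u-v\|_{H^{1}}\lesssim_{A}\|u(t_{0})-v(t_{0})\|_{H^{1}}$.
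\end{enumerate}
\end{prop}

\begin{proof}[Proof of (3)]
This is the usual persistence argument. Put $Y_{u}=(a_{u}^{2}-n^{2})/r^{2}$ and $\phi=ue^{in\theta}$. The nonlinearity is $(Y_{u}+A_{0}[u]-|u|^{2})\phi$. Since $r\partial_{r}(Y_{u}+A_{0}[u])=-2Y_{u}$ and $|\phi|/r\leq|\nabla\phi|$, its gradient is a sum of terms in which $Y_{u}$, $A_{0}[u]$, or a quadratic expression in $\phi$ multiplies $\nabla\phi$, $\nabla\overline{\phi}$, or $\phi/r$. Hardy's inequalities for $r^{-2}\int_{0}^{r}\cdot\,r'dr'$ and $\int_{r}^{\infty}\cdot\,dr'/r'$ give
\[
\|Y_{u}-Y_{v}\|+\|A_{0}[u]-A_{0}[v]\|\lesssim_{A}(\|u\|_{4}+\|v\|_{4})\|u-v\|_{4}+\|v\|_{4}^{2}\|u-v\|.
\]
Split $I$ into $O_{A}(1)$ intervals on which the $L_{t,x}^{4}$ norms are small, and use the Strichartz estimate with the nonlinearity and its gradient in $L_{t,x}^{4/3}$. With $v=0$, this and (2) bound $\nabla\phi$ in $L_{t}^{\infty}L^{2}\cap L_{t,x}^{4}$. The same estimate for the difference, on intervals where the gradients are also small in $L_{t,x}^{4}$, gives the claim.
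\end{proof}

\subsection{The radiation}

By (1) and (3), $z$ is global and $\|z(t)\|_{H^{1}}\lesssim\alpha$. Thus $\omega$ is continuous and
\begin{equation}
|\gc(t)|\lesssim\alpha^{2}|t|.\label{eq:gc}
\end{equation}
Iterating (2) gives $\|z(t)\|_{H_{-m-2}^{k}}\lesssim\alpha$ for $|t|\leq1$. Since $k>m+3$, the derivatives of $ze^{-i(m+2)\theta}$ up to order $m+2$ are continuous and $O(\alpha)$ on $\R^{2}$. The Taylor polynomial of degree $m+1$ at the origin vanishes, since such a polynomial cannot contain the angular frequency $-m-2$. Together with \eqref{eq:sobolev}, we obtain for $|t|\leq1$
\begin{equation}
|z|+r|\partial_{r}z|\lesssim\alpha r^{m+2},\qquad(1+r^{1/2})|z|+|\partial_{r}z|+\|z\|_{H^{1}}\lesssim\alpha.\label{eq:z}
\end{equation}

\section{Self-dual identities}\label{sec:identities}

Fix $\eta\geq0$. If $\eta=0$, we only consider $t<0$. Define
\begin{gather*}
\zeta\coloneqq\eta+it,\qquad\lambda\coloneqq|\zeta|,\qquad D_{f}\coloneqq\partial_{r}-\frac{a_{f}}{r},\qquad\cD_{f}\coloneqq D_{f}+\frac{r}{2\zeta},\qquad p_{f}\coloneqq\cD_{f}f,\\
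V_{f}\coloneqq W_{f}+\frac{2a_{f}+1}{r^{2}},\qquad\cH_{f}\coloneqq i\partial_{t}+\Delta-V_{f}.
\end{gather*}
If $f\in H^{1}$ has index $m$, then $V_{f}-(m+1)^{2}/r^{2}$ is real and bounded, so Lemma \ref{lem:L2} applies to $\cH_{f}$.

The formal adjoint of $D_{f}$ is $D_{f}^{\ast}=-\partial_{r}-(a_{f}+1)/r$. From $\partial_{r}a_{f}=-\frac{r}{2}|f|^{2}$ we get
\[
D_{f}^{\ast}D_{f}=-\Delta+\frac{a_{f}^{2}}{r^{2}}-\frac{|f|^{2}}{2},\qquad D_{f}D_{f}^{\ast}=-\Delta+\frac{(a_{f}+1)^{2}}{r^{2}}+\frac{|f|^{2}}{2}.
\]
Therefore
\begin{equation}
-\Delta+W_{f}=D_{f}^{\ast}D_{f}+\Omega_{f},\qquad\Omega_{f}\coloneqq A_{0}[f]-\frac{|f|^{2}}{2}=\int_{r}^{\infty}\Re(\overline{f}D_{f}f)dr'.\label{eq:selfdual}
\end{equation}
All identities in this section are understood in distributions on $r>0$.

\begin{lem}[The linear equation]\label{lem:conj}
Let $u$ be an $H^{1}$-solution of \eqref{eq:CSS} with nonzero index. For $h\in C_{t}H^{1}$,
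\begin{equation}
\cH_{u}(rh)=r(i\partial_{t}+\Delta-W_{u})h+2D_{u}h.\label{eq:rh}
\end{equation}
Moreover, $\cH_{u}(D_{u}u)=0$ and $\cH_{u}(\zeta p_{u})=0$.
\end{lem}

\begin{proof}
The formula $\Delta(rh)=r\Delta h+2\partial_{r}h+h/r$ gives \eqref{eq:rh}. Let $u_{1}=D_{u}u$. By \eqref{eq:localmass}, $\partial_{t}a_{u}=r\Im(\overline{u}u_{1})$, and hence $\partial_{r}\Omega_{u}-\frac{i}{r}\partial_{t}a_{u}=-\overline{u}u_{1}$. Apply $D_{u}$ to the equation $i\partial_{t}u=D_{u}^{\ast}u_{1}+\Omega_{u}u$. This is legitimate since $a_{u}\in C_{t}H_{\mathrm{loc}}^{2}\cap C_{t}^{1}L_{\mathrm{loc}}^{2}$. We find
\[
i\partial_{t}u_{1}=(D_{u}D_{u}^{\ast}+\Omega_{u})u_{1}+\Big(\partial_{r}\Omega_{u}-\frac{i}{r}\partial_{t}a_{u}\Big)u=(-\Delta+V_{u})u_{1}.
\]
It follows that $\cH_{u}(\zeta u_{1})=-u_{1}$. By \eqref{eq:rh}, $\cH_{u}(ru/2)=u_{1}$. Adding the two gives $\cH_{u}(\zeta p_{u})=0$.
\end{proof}

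\begin{lem}[\eqref{eq:CSS} in terms of $p$]\label{lem:form}
For $f\in H^{1}$,
\begin{equation}
(-\Delta+W_{f})f=\cD_{f}^{\ast}p_{f}+\Phi_{f}f-Tf,\label{eq:form}
\end{equation}
where
\[
\Phi_{f}\coloneqq\int_{r}^{\infty}\Re(\overline{f}p_{f})dr'+\frac{\eta}{\lambda^{2}}\big(1+a_{f}(\infty)\big),\qquad T\coloneqq\frac{it}{\lambda^{2}}(r\partial_{r}+1)+\frac{r^{2}}{4\lambda^{2}}.
\]
The function $\Phi_{f}$ is real and bounded, and $T$ defines a symmetric form on $\Sigma$.
\end{lem}

\begin{proof}
Expanding with $1/\zeta=(\eta-it)/\lambda^{2}$, we have
\begin{align*}
\cD_{f}^{\ast}\cD_{f} & =D_{f}^{\ast}D_{f}+T-\frac{\eta}{\lambda^{2}}(1+a_{f}),\\
\int_{r}^{\infty}\Re(\overline{f}p_{f})dr' & =\Omega_{f}+\frac{\eta}{\lambda^{2}}\big(a_{f}-a_{f}(\infty)\big).
\end{align*}
Add these and use \eqref{eq:selfdual}. The last assertion holds because $\Omega_{f}$ is bounded and $r\partial_{r}+1$ is antisymmetric.
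\end{proof}

\section{Profile $Q^{(\eta)}$}\label{sec:profile}

We now solve the equation $p_{f}=0$.

\begin{prop}[Construction of $Q^{(\eta)}$]\label{prop:Q}
There is $\eta^{\ast}\in(0,1]$ such that for $0\leq\eta\leq\eta^{\ast}$ the problem
\begin{equation}
\partial_{y}f=\Big(\frac{a_{f}}{y}-\frac{\eta y}{2}\Big)f,\qquad\lim_{y\to0}\frac{f(y)}{Q(y)}=1,\label{eq:Qeq}
\end{equation}
has a unique positive solution $f=Q^{(\eta)}$ on $(0,\infty)$. We have $Q^{(0)}=Q$,
\[
Q^{(\eta)}\lesssim Q,\qquad\theta_{\eta}\coloneqq-1-a_{Q^{(\eta)}}(\infty)=m+1+O(\eta),
\]
and $\eta\mapsto Q^{(\eta)}$ is continuous in $L^{2}$ and bounded in $\Sigma$.
\end{prop}

\begin{proof}
Write $f=\sqrt{8}(m+1)y^{m}e^{-\psi}$. Then \eqref{eq:Qeq} becomes
\[
\psi(y)=\frac{\eta y^{2}}{4}+4(m+1)^{2}\int_{0}^{y}s^{2m+1}\log\Big(\frac{y}{s}\Big)e^{-2\psi(s)}ds.
\]
The right side is nonnegative, the kernel is locally bounded, and $e^{-2\psi}$ is Lipschitz on $\psi\geq0$. Hence this Volterra equation has a unique global solution. It is continuous in $\eta$, locally uniformly in $y$, and $f\lesssim y^{m}$.

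Choose $y_{0}\geq1$ with $a_{Q}(y_{0})<-m-\frac{3}{2}$. Choose $\eta^{\ast}$ so that $a_{f}(y_{0})<-m-\frac{3}{2}$ for $\eta\leq\eta^{\ast}$. Since $a_{f}$ decreases, \eqref{eq:Qeq} gives $f\lesssim y^{-m-3/2}$ for $y\geq y_{0}$. Next, differentiation shows that
\[
(1+a_{f})^{2}+\frac{y^{2}f^{2}}{2}+\frac{\eta}{2}\int_{0}^{y}s^{3}f^{2}ds=(m+1)^{2}.
\]
The integral is $O(1)$ because $m\geq1$. Letting $y\to\infty$ and using $\theta_{\eta}>0$, we get $\theta_{\eta}=m+1+O(\eta)$. Thus $a_{f}\leq-m-2+C\eta+Cy^{-2m-1}$ for $y\geq y_{0}$. Using \eqref{eq:Qeq} again, we obtain there
\[
f\lesssim y^{-m-2}e^{\eta(C\log y-y^{2}/4)}\lesssim y^{-m-2}.
\]
This proves $f\lesssim Q$. The last assertions follow from dominated convergence and \eqref{eq:Qeq}.
\end{proof}

Set $\gamma_{0}\coloneqq0$ and $\gamma_{\eta}(t)\coloneqq\theta_{\eta}(\arctan\frac{t}{\eta}+\frac{\pi}{2})$ for $\eta>0$. Define
\[
S^{(\eta)}(t,r)\coloneqq\frac{e^{i\gamma_{\eta}(t)}}{\lambda}Q^{(\eta)}\Big(\frac{r}{\lambda}\Big)e^{i\frac{tr^{2}}{4\lambda^{2}}}.
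\]
Equation \eqref{eq:Qeq} says that $p_{S^{(\eta)}}=0$. For any $h(t,y)$, with $y=r/\lambda$,
\[
(i\partial_{t}+T)\big[\lambda^{-1}h(t,r/\lambda)\big]=\lambda^{-1}\big(i\partial_{t}h+\tfrac{y^{2}}{4}h\big).
\]
Hence $(i\partial_{t}+T)S^{(\eta)}=-\eta\theta_{\eta}\lambda^{-2}S^{(\eta)}=\Phi_{S^{(\eta)}}S^{(\eta)}$. By \eqref{eq:form}, $S^{(\eta)}$ solves \eqref{eq:CSS}. Note that $S^{(0)}=S$, and that $\eta\mapsto S^{(\eta)}(t)\in L^{2}$ is continuous on $[0,\eta^{\ast}]$ for each $t<0$.

\section{Setup for the comparison argument}\label{sec:setup}

Unless stated otherwise, $0\leq\eta\leq\eta^{\ast}$ and $|t|\leq1$, so that $\eta\leq\lambda\leq\sqrt{2}$.

\subsection{Interaction between the bubble and the radiation}

Let
\[
B\coloneqq e^{i\gc}S^{(\eta)},\qquad w_{\eta}\coloneqq B+z,\qquad\rho\coloneqq\lambda+r.
\]
Both $B$ and $w_{\eta}$ carry the index $m$. By Section \ref{sec:profile},
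\begin{equation}
p_{B}=0,\qquad(i\partial_{t}+\Delta-W_{B})B=\omega B,\qquad|B|\lesssim\frac{\lambda^{m+1}r^{m}}{\rho^{2m+2}}.\label{eq:B}
\end{equation}
For any $w$ of index $m$, denote its residual by $R_{w}\coloneqq(i\partial_{t}+\Delta-W_{w})w$.

\begin{lem}[Interaction estimates]\label{lem:inter}
For $w=w_{\eta}$ and $\kappa\coloneqq\lambda^{m+1}+\eta$,
\[
\|p_{w}-p_{z}\|+\|\cH_{w}(\zeta p_{z})\|+\|\rho R_{w}\|\lesssim\alpha\kappa.
\]
\end{lem}

\begin{proof}
By \eqref{eq:B} and Lemma \ref{lem:conj} for $z$,
\begin{equation}
\begin{aligned}p_{w}-p_{z} & =-(a_{w}-a_{B})B/r-(a_{w}-a_{z})z/r,\\
\cH_{w}(\zeta p_{z}) & =-(V_{w}-V_{z})\zeta p_{z},\\
R_{w} & =-(W_{w}-W_{B}-\omega)B-(W_{w}-W_{z})z.
\end{aligned}
\label{eq:errors}
\end{equation}
Let $\mu\coloneqq\min\{\rho,1\}^{m+1}$, which is nondecreasing in $r$. We claim that
\begin{align}
|a_{w}-a_{z}| & \lesssim\kappa/\mu, & |W_{w}-W_{z}|+|V_{w}-V_{z}| & \lesssim\kappa/(\mu r^{2}),\label{eq:onz}\\
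|a_{w}-a_{B}| & \lesssim\alpha r^{2}\mu, & |W_{w}-W_{B}-\omega| & \lesssim\alpha(\mu+\kappa/r).\label{eq:onB}
\end{align}
Write $|w|^{2}=|B|^{2}+\sigma+|z|^{2}$ with $\sigma=2\Re(\overline{B}z)$. By \eqref{eq:z}, \eqref{eq:B}, and $m\geq1$,
\begin{equation}
\begin{gathered}|\sigma|\lesssim\alpha\lambda^{m+1}(1+r)^{-3},\qquad|\sigma|+|z|^{2}\lesssim\alpha\mu,\\
r^{2}|B|^{2}+\int_{r}^{\infty}|B|^{2}r'dr'\lesssim(\lambda/\rho)^{2m+2}\leq\kappa/\mu.
\end{gathered}
\label{eq:sigma}
\end{equation}
The left bounds in \eqref{eq:onz} and \eqref{eq:onB} follow from \eqref{eq:sigma} and
\begin{align*}
a_{w}-a_{z} & =(m+1-\theta_{\eta})+\frac{1}{2}\int_{r}^{\infty}|B|^{2}r'dr'-\frac{1}{2}\int_{0}^{r}\sigma r'dr',\\
a_{w}-a_{B} & =-\frac{1}{2}\int_{0}^{r}(\sigma+|z|^{2})r'dr'.
\end{align*}
Since $a_{w},a_{B},a_{z}$ are bounded, only the $A_{0}$ terms of the right bounds remain. They are
\begin{align*}
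A_{0}[w]-A_{0}[z] & =-\int_{r}^{\infty}\big[a_{w}(|B|^{2}+\sigma)+(a_{w}-a_{z})|z|^{2}\big]\frac{dr'}{r'},\\
A_{0}[w]-A_{0}[B]-\omega & =-\int_{r}^{\infty}\big[(a_{w}-a_{B})|B|^{2}+a_{w}\sigma+(a_{w}-a_{z})|z|^{2}\big]\frac{dr'}{r'}\\
 & \quad+\int_{0}^{r}a_{z}|z|^{2}\frac{dr'}{r'}.
\end{align*}
In the first integral, $1/r'\leq r'/r^{2}$ gives the bound $\kappa/(\mu r^{2})$. In the second, use $1/r'\leq1/r$. The three terms in its bracket have $L^{1}(dr)$ norms $O(\alpha\lambda^{m+2})$, $O(\alpha\lambda^{m+1})$, and $O(\alpha^{2}\kappa)$, so it is $O(\alpha\kappa/r)$. The third integral is $O(\alpha^{2}\mu)$. The claim is proved.

Now insert \eqref{eq:onz} and \eqref{eq:onB} into \eqref{eq:errors}. It suffices to know that
\[
\|\rho\mu B\|\lesssim\lambda^{m+1},\qquad\|\rho B/r\|\lesssim1,\qquad\Big\|\frac{\rho|z|+|\zeta p_{z}|}{\mu r^{2}}\Big\|\lesssim\alpha.
\]
The first two follow from \eqref{eq:B}; for the first, note that $\rho\mu|B|\lesssim\lambda^{m+1}(1+r)^{-m-1}$. For $r\leq1$ we have $|\zeta p_{z}|\lesssim\alpha(\lambda r^{m+1}+r^{m+3})$, so the function in the third norm is $O(\alpha(1+\lambda/\rho^{2}))$. For $r\geq1$ it is $O(|z|+|\partial_{r}z|)$. Both parts have norm $O(\alpha)$.
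\end{proof}

\subsection{The comparison lemma}

We measure differences by
\[
N(h)\coloneqq\|h\|+\lambda\|h/r\|+\lambda\|h\|_{\infty}.
\]
Call $f\in H^{1}$ \emph{admissible} at time $t$ if $h=f-w_{\eta}(t)$ satisfies $N(h)+\|r^{1/2}h\|_{\infty}\leq1$. This condition is checked using the following consequence of \eqref{eq:sobolev}:
\begin{equation}
N(h)+\|r^{1/2}h\|_{\infty}\lesssim\|h\|+\lambda\|h\|_{\dot{H}^{1}}+\|h\|^{1/2}\|h\|_{\dot{H}^{1}}^{1/2}.\label{eq:check}
\end{equation}

Let $J$ be either $[t_{1},t_{\ast})$ with $-1\leq t_{1}<t_{\ast}\leq0$, or, when $\eta>0$, $(t_{\ast},t_{1}]$ with $0=t_{\ast}<t_{1}\leq1$. We write $\int_{\ast}^{t}$ for the integral over the interval between $t_{\ast}$ and $t$, with positive orientation.

\begin{lem}[Main comparison lemma]\label{lem:main}
Let $G=c_{1}\lambda^{m+1}+c_{2}\lambda^{1/2}$ with constants $c_{1},c_{2}\geq0$. Let $u,w\in C(J;H^{1})$ be admissible at all times, with $u$ solving \eqref{eq:CSS}, and let $g\in C(J;L_{\mathrm{loc}}^{2})$. Assume that on $J$
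\begin{gather}
\|p_{w}-p_{z}\|+\|g-p_{z}\|\lesssim\alpha\lambda,\label{eq:hyp1}\\
\|p_{w}-g\|+\|\cH_{w}(\zeta g)\|+\|\rho R_{w}\|\lesssim G,\label{eq:hyp2}
\end{gather}
and that $\eps\coloneqq u-w$ satisfies
\begin{equation}
\sup_{J}\|\eps\|_{H^{1}}<\infty,\qquad\lim_{t\to t_{\ast}}\big(\|\eps\|+\lambda\|\eps\|_{\dot{H}^{1}}\big)=0.\label{eq:hyp3}
\end{equation}
If $\alpha$ is sufficiently small, then on $J$
\begin{equation}
N(\eps)+\|p_{u}-g\|\lesssim G.\label{eq:con1}
\end{equation}
If in addition $\lambda(t_{\ast})>0$, then
\begin{equation}
\|\eps\|_{\Sigma}\lesssim\frac{G}{\lambda}+\int_{\ast}^{t}\frac{G}{\lambda^{2}}.\label{eq:con2}
\end{equation}
The constants and the smallness of $\alpha$ do not depend on $\eta$, $J$, $c_{1}$, $c_{2}$, or the supremum in \eqref{eq:hyp3}.
\end{lem}

We use the lemma twice. For the construction, $(w,g)=(w_{\eta},p_{z})$. For uniqueness, $w$ is an exact solution, $g=p_{w}$, and $G=0$.

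\subsection{Reduction of Theorems \ref{thm:exist} and \ref{thm:instab} to Lemma \ref{lem:main}}

We consider two kinds of starting points $(\eta,t_{\ast})$:
\begin{itemize}
\item[(a)] $0<\eta\leq\eta^{\ast}$ and $t_{\ast}=0$, with $I=[-1,1]$;
\item[(b)] $\eta=0$ and $-1<t_{\ast}<0$, with $I=[-1,t_{\ast}]$.
\end{itemize}

\begin{prop}[Uniform estimates]\label{prop:unif}
In both cases, the solution with $u(t_{\ast})=w_{\eta}(t_{\ast})$ exists on $I$ and satisfies
\begin{equation}
\begin{aligned}\|u-w_{\eta}\|+\|p_{u}-p_{z}\| & \lesssim\alpha\big(\lambda^{m+1}+(\eta\lambda)^{1/2}\big),\\
\|u-w_{\eta}\|_{\Sigma} & \lesssim\begin{cases}
\alpha & \text{in case (a),}\\
\alpha|t|^{m} & \text{in case (b).}
\end{cases}
\end{aligned}
\label{eq:unif}
\end{equation}
\end{prop}

\begin{proof}
Take $(w,g)=(w_{\eta},p_{z})$ and $G=\alpha(\lambda^{m+1}+(\eta\lambda)^{1/2})$. Lemma \ref{lem:inter} gives \eqref{eq:hyp1} and \eqref{eq:hyp2}. Consider a closed subinterval of $I$ with endpoint $t_{\ast}$ on which $u$ exists and is admissible. There \eqref{eq:hyp3} holds by continuity in $H^{1}$. Lemma \ref{lem:main} then gives \eqref{eq:unif} on this interval, since $\eta^{1/2}\int_{\R}\lambda^{-3/2}dt\lesssim1$. By \eqref{eq:check}, the quantity defining admissibility is $O(\alpha)$, hence at most $\frac{1}{2}$. A continuity argument and Proposition \ref{prop:cauchy}(2) extend the estimates to all of $I$.
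\end{proof}

\begin{lem}[Passing to the limit]\label{lem:limit}
Let $(\eta_{j},t_{j})\to(0,0)$ be starting points, all of one kind, and let $u_{j}$ be the corresponding solutions. Along a subsequence, $u_{j}(-1)\to v(-1)$ in $L^{2}$, where $v$ is an $H^{1}$-solution on $[-1,0)$ with
\[
\|v-w_{0}\|\lesssim\alpha|t|^{m+1},\qquad\|v-w_{0}\|_{H^{1}}\lesssim\alpha.
\]
In case (b), also $\|v-w_{0}\|_{H^{1}}\lesssim\alpha|t|^{m}$ and $\|p_{v}-p_{z}\|\lesssim\alpha|t|^{m+1}$.
\end{lem}

\begin{proof}
We have $w_{\eta_{j}}(t)\to w_{0}(t)$ in $L^{2}$ for $t<0$, and $(u_{j}-w_{\eta_{j}})(-1)$ is bounded in $\Sigma$. So a subsequence of $u_{j}(-1)$ converges in $L^{2}$ to an element of $H^{1}$. Let $v$ be the maximal solution with this datum. By Proposition \ref{prop:cauchy}(1), $u_{j}(t)\to v(t)$ in $L^{2}$ for each $t\in[-1,0)$ in its lifespan. In case (b) it follows that $p_{u_{j}}(t)\to p_{v}(t)$ in distributions. The bounds \eqref{eq:unif} pass to the limit by weak lower semicontinuity. The $H^{1}$ bound and Proposition \ref{prop:cauchy}(2) show that the lifespan contains $[-1,0)$.
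\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $u$ be a limit of kind (b). Then \eqref{eq:main} holds on $[-1,0)$. We record for Section \ref{sec:uniq} that on this interval, with $\eta=0$,
\begin{equation}
u\text{ is admissible and }\|p_{u}-p_{z}\|\lesssim\alpha|t|^{m+1}.\label{eq:record}
\end{equation}
Next, $\|u(-1)-S(-1)\|_{H^{1}}\lesssim\alpha$ and $\|S(t)\|_{4}^{4}\lesssim t^{-2}$. By Proposition \ref{prop:cauchy}, $u$ extends to $(-\infty,-1]$, scatters, and satisfies $\|u-S\|_{H^{1}}\lesssim\alpha$ there. With \eqref{eq:gc} we get $\|u-e^{i\gc}S-z\|_{H^{1}}\lesssim\alpha|t|$ for $t\leq-1$. This completes \eqref{eq:main}.

The statements about $t\to0^{-}$ follow from \eqref{eq:main}, the continuity of $z$ in $H^{1}$, the bounds
\begin{equation}
\|(e^{i\gc}-1)S\|\lesssim\alpha^{2}|t|,\qquad\|(e^{i\gc}-1)S\|_{H^{1}}\lesssim\alpha^{2}\qquad(-1\leq t<0),\label{eq:phase}
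\end{equation}
and interpolation.
\end{proof}

The next proof uses Theorem \ref{thm:uniq}, whose proof in Section \ref{sec:uniq} does not depend on it.

\begin{proof}[Proof of Theorem \ref{thm:instab}]
Put $u^{(0)}=u$. For $\eta>0$, let $u^{(\eta)}$ be the solution of kind (a), so that
\[
u^{(\eta)}(0,r)=\frac{e^{i\theta_{\eta}\pi/2}}{\eta}Q^{(\eta)}\Big(\frac{r}{\eta}\Big)+z^{\ast}(r).
\]
By \eqref{eq:unif}, \eqref{eq:main}, and \eqref{eq:z}, $u^{(\eta)}=B+O_{H^{1}}(\alpha)$ for $|t|\leq1$. This is the stated decomposition, with $\gamma^{(\eta)}\coloneqq(\gamma_{\eta}+\gc)/m$. The bounds on the angle follow from \eqref{eq:gc} and
\[
\gamma_{\eta}(\tau)-\gamma_{\eta}(-\tau)=2\theta_{\eta}\arctan(\tau/\eta)\to(m+1)\pi\qquad(\eta\to0^{+}).
\]

For $\eta>0$, we have $\|u^{(\eta)}(\pm1)-S^{(\eta)}(\pm1)\|_{H^{1}}\lesssim\alpha$ and $\|S^{(\eta)}(t)\|_{4}^{4}\lesssim t^{-2}$. By Proposition \ref{prop:cauchy}, $u^{(\eta)}$ is global, scatters in both directions, and is bounded in $H^{1}$ on $|t|\geq1$ uniformly in $\eta$.

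It remains to prove continuity. The datum $u^{(\eta)}(0)$ is continuous in $L^{2}$ for $\eta>0$, and hence so is $u^{(\eta)}(-1)$. If $\eta_{j}\to0$, Lemma \ref{lem:limit} provides a subsequential limit $v$. By \eqref{eq:phase} and Theorem \ref{thm:uniq}, $v=u$. Thus $\eta\mapsto u^{(\eta)}(-1)\in L^{2}$ is continuous on $[0,\eta^{\ast}]$. Proposition \ref{prop:cauchy}(1) gives continuity into $C_{\mathrm{loc}}((-\infty,0);L^{2})$. On compact subsets of $(-\infty,0)$ the family is bounded in $H^{1}$, so interpolation finishes the proof.
\end{proof}

\section{Proof of the comparison Lemma \ref{lem:main}}\label{sec:proof}

\subsection{Fixed-time estimates}

By \eqref{eq:z} and \eqref{eq:B}, every admissible $f$ satisfies
\begin{equation}
N(f)\lesssim1,\qquad|a_{f}|\lesssim1,\qquad|f|\lesssim\min\{\lambda^{-1},r^{-1}+r^{-1/2}\}.\label{eq:adm}
\end{equation}
Let $u,w$ be admissible, and put
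\[
\eps\coloneqq u-w,\qquad b\coloneqq a_{u}-a_{w}=-\frac{1}{2}\int_{0}^{r}\Re\big((\overline{u}+\overline{w})\eps\big)r'dr',\qquad q\coloneqq p_{u}-p_{w}.
\]
Then
\begin{equation}
\cD_{u}\eps=q+\frac{bw}{r},\qquad|b|\lesssim\min\Big\{\|\eps\|,\ r\|\eps/r\|,\ \frac{r^{2}}{\lambda^{2}}N(\eps)\Big\}.\label{eq:b}
\end{equation}

\begin{lem}[Differences of potentials]\label{lem:diff}
We have
\begin{align}
|V_{u}-V_{w}| & \lesssim\rho^{-2}N(\eps)+(|u|+|w|)|\eps|,\label{eq:dV}\\
\|r(W_{u}-W_{w})w\| & \lesssim\|\eps\|+\|\eps/r\|.\label{eq:dW}
\end{align}
\end{lem}

\begin{proof}
Write
\[
A_{0}[u]-A_{0}[w]=-\int_{r}^{\infty}\big[b|u|^{2}+a_{w}\Re((\overline{u}+\overline{w})\eps)\big]\frac{dr'}{r'}.
\]
By Cauchy--Schwarz, $\int_{r}^{\infty}|fh|\frac{dr'}{r'}$ is bounded by each of $\|f/r\|\|h/r\|$, $r^{-1}\|f\|\|h/r\|$, and $r^{-2}\|f\|\|h\|$. Apply this to $(f,h)=(u,bu)$ and $(u+w,\eps)$. With \eqref{eq:adm} and \eqref{eq:b}, we obtain
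\[
r^{-2}|b|+|A_{0}[u]-A_{0}[w]|\lesssim\min\{\rho^{-2}N(\eps),\ r^{-1}\|\eps/r\|\}.
\]
The remaining term in both potentials is $|w|^{2}-|u|^{2}$, of size at most $(|u|+|w|)|\eps|$. For \eqref{eq:dW}, note that $r(|u|+|w|)|w|\lesssim1+r^{-1}$.
\end{proof}

\begin{lem}[Hardy inequality]\label{lem:hardy}
If $\eps\in\Sigma$, then
\[
N(\eps)+\lambda\|\cD_{u}\eps\|+\lambda\Big\|\partial_{r}\eps-\frac{itr}{2\lambda^{2}}\eps\Big\|\lesssim\|\eps\|+\lambda\|q\|.
\]
\end{lem}

\begin{proof}
The bound for $\cD_{u}\eps$ follows from \eqref{eq:b} and $\|w/r\|\lesssim\lambda^{-1}$. Let $f=e^{-itr^{2}/(4\lambda^{2})}\eps$ and $\beta=\eta/(2\lambda^{2})\lesssim\lambda^{-2}$. Integration by parts gives
\[
\Big\|\partial_{r}f-\Big(\frac{m}{r}-\beta r\Big)f\Big\|^{2}=\|\partial_{r}f\|^{2}+m^{2}\|f/r\|^{2}+\beta^{2}\|rf\|^{2}-2(m+1)\beta\|f\|^{2}.
\]
The left side equals $\|\cD_{u}\eps+(a_{u}-m)\eps/r\|^{2}$, and $|a_{u}-m|\leq r\|u\|\|u/r\|\lesssim r/\lambda$. Hence $\|\partial_{r}f\|+\|f/r\|\lesssim\|q\|+\|\eps\|/\lambda$. Finally, \eqref{eq:sobolev} for $f$ bounds $\|\eps\|_{\infty}$.
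\end{proof}

\subsection{Preliminary decay}

We now assume the hypotheses of Lemma \ref{lem:main}. We may suppose that $c_{2}>0$, since the hypotheses persist when $c_{2}$ increases and the conclusions pass to the limit $c_{2}\to0$. Because $G/\lambda^{1/2}$ is nondecreasing in $|t|$ and $|t-t_{\ast}|\leq|t|\leq\lambda$,
\begin{equation}
\int_{\ast}^{t}G\leq\lambda G,\qquad\int_{\ast}^{t}\frac{G}{\lambda}\leq2G.\label{eq:G}
\end{equation}
The difference $\eps$ solves
\begin{equation}
(i\partial_{t}+\Delta-W_{u})\eps=F\coloneqq(W_{u}-W_{w})w-R_{w}.\label{eq:eps}
\end{equation}

No spatial decay is assumed on $u$ or $w$, but their difference has some. Apply \eqref{eq:localmass} with $\varphi=\chi^{2}$, where $\chi=\min\{r,L\}$. By \eqref{eq:dW} and \eqref{eq:hyp2},
\[
\Big|\frac{d}{dt}\|\chi\eps\|\Big|\leq2\|\partial_{r}\eps\|+\|rF\|\lesssim\|\eps\|_{H^{1}}+G.
\]
The right side is bounded on $J$, and $\|\chi\eps\|\to0$ as $t\to t_{\ast}$. Integrating and letting $L\to\infty$, we get
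\begin{equation}
\|r\eps(t)\|\leq C'|t-t_{\ast}|\label{eq:weight}
\end{equation}
for a finite $C'$, whose size will play no role. In particular, $\eps(t)\in\Sigma$. By \eqref{eq:b} and \eqref{eq:hyp3},
\begin{equation}
\lambda\|q\|\lesssim\lambda\|\eps\|_{\dot{H}^{1}}+\|r\eps\|+\|\eps\|\to0\qquad(t\to t_{\ast}).\label{eq:q0}
\end{equation}
Moreover, $\|\eps\|^{2}\leq\|r\eps\|\|\eps/r\|$, so $N(\eps)/\lambda^{1/2}$ is bounded on $J$. As $c_{2}>0$,
\[
M\coloneqq\sup_{J}\frac{N(\eps)}{G}<\infty.
\]
We will show that $M\lesssim1+\alpha M$.

\subsection{$L^{2}$-bound of $p_{u}-g$}

By Lemma \ref{lem:conj},
\[
\cH_{u}\big(\zeta(p_{u}-g)\big)=(V_{u}-V_{w})\zeta g-\cH_{w}(\zeta g).
\]
Split $g=p_{z}+(g-p_{z})$ in the first term. Since $|\zeta p_{z}|\leq\lambda|D_{z}z|+r|z|$, the bounds \eqref{eq:z} and \eqref{eq:adm} give
\[
\|\rho^{-2}\zeta p_{z}\|\leq\|D_{z}z/r\|+\|z/r\|\lesssim\alpha,\qquad\|(|u|+|w|)\zeta p_{z}\|_{\infty}\lesssim\alpha.
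\]
So \eqref{eq:dV} yields $\|(V_{u}-V_{w})\zeta p_{z}\|\lesssim\alpha N(\eps)$. It also yields $\|V_{u}-V_{w}\|_{\infty}\lesssim\lambda^{-2}N(\eps)$, while $\|\zeta(g-p_{z})\|\lesssim\alpha\lambda^{2}$ by \eqref{eq:hyp1}. Hence Lemma \ref{lem:L2} and \eqref{eq:hyp2} give
\[
\Big|\frac{d}{dt}\big(\lambda\|p_{u}-g\|\big)\Big|\lesssim\alpha N(\eps)+G\leq(1+\alpha M)G.
\]
By \eqref{eq:q0}, \eqref{eq:hyp2}, and monotonicity, the limit superior of $\lambda\|p_{u}-g\|$ at $t_{\ast}$ is $O(\lambda(t)G(t))$ for every $t\in J$. Integrating with \eqref{eq:G}, we conclude that
\begin{equation}
\|p_{u}-g\|+\|q\|\lesssim(1+\alpha M)G.\label{eq:step1}
\end{equation}

\subsection{$L^{2}$-bound of $\eps$}

Subtracting \eqref{eq:form} for $w$ from \eqref{eq:form} for $u$ gives
\[
(W_{u}-W_{w})w=\cD_{u}^{\ast}q-\frac{b}{r}p_{w}+(\Phi_{u}-\Phi_{w})w+(\Phi_{u}-T+\Delta-W_{u})\eps.
\]
For $h\in H^{1}$, \eqref{eq:z} and \eqref{eq:hyp1} give
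\begin{equation}
\int_{0}^{\infty}|h||p_{w}|dr\leq\|h\|\|p_{z}/r\|+\|h/r\|\|p_{w}-p_{z}\|\lesssim\frac{\alpha}{\lambda}N(h).\label{eq:pw}
\end{equation}
Thus every term of the identity is a continuous functional on $\Sigma$, and we may pair it with $\eps$. The last term contributes a real number. By Lemma \ref{lem:L2} and \eqref{eq:eps},
\begin{equation}
\frac{1}{2}\frac{d}{dt}\|\eps\|^{2}=\Im\Big[\langle q,\cD_{u}\eps\rangle-\Big\langle\frac{b}{r}p_{w},\eps\Big\rangle+\langle(\Phi_{u}-\Phi_{w})w,\eps\rangle-\langle R_{w},\eps\rangle\Big].\label{eq:L2id}
\end{equation}

For the first two terms, \eqref{eq:b} and \eqref{eq:pw} give
\[
|\Im\langle q,\cD_{u}\eps\rangle|=\Big|\Im\Big\langle q,\frac{bw}{r}\Big\rangle\Big|\lesssim\frac{\|q\|}{\lambda}\|\eps\|,\qquad\Big|\Big\langle\frac{b}{r}p_{w},\eps\Big\rangle\Big|\lesssim\frac{\alpha N(\eps)}{\lambda}\|\eps\|.
\]
For the fourth, $\|R_{w}\|\lesssim G/\lambda$. For the third, we first compare the charges. The norm $\|u\|$ is constant, $|\frac{d}{dt}\|w\||\leq\|R_{w}\|$ by Lemma \ref{lem:L2}, and $\|u\|-\|w\|\to0$ at $t_{\ast}$. So \eqref{eq:G} gives
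\[
|b(\infty)|=\tfrac{1}{2}\big|\|u\|^{2}-\|w\|^{2}\big|\lesssim G.
\]
Since $\overline{u}p_{u}-\overline{w}p_{w}=\overline{u}q+\overline{\eps}p_{w}$ and $\eta\leq\lambda$, it follows from \eqref{eq:pw} that
\[
\|\Phi_{u}-\Phi_{w}\|_{\infty}\lesssim\lambda^{-1}\big(\|q\|+\alpha N(\eps)+G\big).
\]

Insert these bounds and \eqref{eq:step1} into \eqref{eq:L2id}. We get $|\frac{d}{dt}\|\eps\||\lesssim(1+\alpha M)G/\lambda$. By \eqref{eq:hyp3} and \eqref{eq:G},
\begin{equation}
\|\eps\|\lesssim(1+\alpha M)G.\label{eq:step2}
\end{equation}

\subsection{Closing the estimates}

Lemma \ref{lem:hardy}, \eqref{eq:step1}, and \eqref{eq:step2} give $M\lesssim1+\alpha M$. Since $M$ is finite and $\alpha$ is small, $M\lesssim1$. This proves \eqref{eq:con1}.

Suppose now that $\lambda(t_{\ast})>0$. By \eqref{eq:rh} and \eqref{eq:eps},
\[
\cH_{u}\Big(\frac{r\eps}{\zeta}\Big)=\frac{rF+2\cD_{u}\eps}{\zeta}.
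\]
By \eqref{eq:dW}, \eqref{eq:hyp2}, and Lemma \ref{lem:hardy}, the right side has norm $O(G/\lambda^{2})$. By \eqref{eq:weight}, $\|r\eps/\zeta\|\to0$ at $t_{\ast}$. Lemma \ref{lem:L2} then gives $\|r\eps\|/\lambda\lesssim\int_{\ast}^{t}G/\lambda^{2}$. Finally, Lemma \ref{lem:hardy} gives $\|\eps\|_{H^{1}}\lesssim(G+\|r\eps\|)/\lambda$. This proves \eqref{eq:con2} and completes the proof of Lemma \ref{lem:main}.\qed

\section{Uniqueness}\label{sec:uniq}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Take $\eta=0$ and $t_{\ast}=0$. By the hypothesis and \eqref{eq:phase}, $v-w_{0}$ is bounded in $H^{1}$ and tends to zero in $L^{2}$ as $t\to0^{-}$. By \eqref{eq:check}, $v$ is admissible on some interval $J=[t_{1},0)$. By \eqref{eq:main} and $\lambda=|t|$, the difference $v-u$ satisfies \eqref{eq:hyp3}.

Apply Lemma \ref{lem:main} to the solution $v$, with $(w,g)=(u,p_{u})$ and $G=0$. The admissibility of $u$ and \eqref{eq:hyp1} follow from \eqref{eq:record}. All three terms in \eqref{eq:hyp2} vanish, the middle one by Lemma \ref{lem:conj}. Hence \eqref{eq:con1} gives $v=u$ on $J$. By Proposition \ref{prop:cauchy}(1), $v=u$ on $(t_{0},0)$.
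\end{proof}

\end{document}
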